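\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\renewcommand{\k}{{\mathbf{k}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\affine}{{\mathbb{A}}}
\renewcommand{\L}{{\mathcal{L}}}
\newcommand{\E}{{\mathcal{E}}}
\newcommand{\g}{{\mathfrak{g}}}
\newcommand{\w}{{\mathfrak{w}}}
\newcommand{\y}{{\mathfrak{y}}}
\newcommand{\fa}{{\mathfrak{a}}}
\newcommand{\ff}{{\mathfrak{f}}}
\newcommand{\ft}{{\mathfrak{t}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\DR}{{\textup{dR}}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
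\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Gelfand-Fuks cohomology in large characteristic]{Gelfand-Fuks cohomology in large characteristic\\ and the Jacobson-Witt algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\let\thefootnote\relax\footnotetext{{\it 2020 Mathematics Subject Classification.}
Primary 17B56; Secondary 17B50, 17B66}

\begin{abstract}
We determine the cohomology of the simple modular Lie algebras $W(n;1)$ in every fixed degree, for all sufficiently large characteristics $p$. Although these algebras have dimension $np^n$, their Betti numbers become independent of $p$, and equal those of a space of maps from the $n$-torus. For the $p$-dimensional Witt algebra this is the free loop space of an infinite bouquet of spheres, and we obtain a formula for the Betti numbers, which grow exponentially. We also compute the homology of vector fields on an arbitrary smooth affine variety in large characteristic, giving a modular counterpart of the theorem of Hennion and Kapranov. The proofs rest on a comparison of Lie algebra homology with its jets which is uniform in $p$.
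\end{abstract}

\maketitle

\section{Introduction}

In characteristic zero, the cohomology of Lie algebras of vector fields has a topological description. Gelfand and Fuks computed it for formal vector fields \cite{GF}, and Haefliger \cite{Haefliger76} and Bott and Segal \cite{BottSegal} for smooth manifolds. Hennion and Kapranov \cite{HK} treated smooth affine varieties by means of factorization algebras. Billig and Dykes \cite{BD} defined an algebraic Gelfand-Fuks complex, whose cochains are differential operators, and used jets to compute its cohomology on varieties with uniformizing parameters.

Over a field $\k$ of characteristic $p$, vector fields also produce finite-dimensional simple Lie algebras. The basic ones are the Jacobson-Witt algebras
\[
W(n;1)=\Der O,\qquad O=\k[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p).
\]
Their central extensions were found by Block \cite{Block} and Dzhumadil'daev \cite{Dzh}, see also Skryabin \cite{Skryabin}; for infinitesimal deformations see Viviani \cite{Viviani}. We know of no computation of their cohomology in arbitrary degree, even for the Witt algebra $W(1;1)$ and large $p$. A simple Lie algebra of classical type is the reduction of one Lie ring of finite rank, so for large $p$ it has the same Betti numbers as in characteristic zero. This argument is not available for $W(n;1)$, whose dimension depends on $p$.

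Our main result solves this problem when $p$ is large relative to the degree.

\begin{theorem}\label{theorem:JW}
For every $n\geq1$ there is a $2n$-connected rational space $Y_n$ of finite type with the following property. For every $q$ there exists $p_0(n,q)$ such that over any field $\k$ of characteristic $p>p_0(n,q)$,
\[
\dim_\k H^q(W(n;1),\k)=\dim_\Q H^q\big(\Map((S^1)^n,Y_n),\Q\big).
\]
This number is zero for $1\leq q\leq n$. For $q=n+1$ it is one less than the number of partitions of $n+1$.
\end{theorem}

We construct a Quillen model of $Y_n$ from polynomial vector fields over $\Q$. It is not the space that occurs in characteristic zero. For $n=1$ that space is $S^3$, and all Betti numbers of $\Der\Q[t,t^{-1}]$ are at most $1$. The modular answer is much larger.

\begin{theorem}\label{theorem:Witt}
The space $Y_1$ is a rational bouquet of spheres. The Betti numbers $b_q=\dim H^q(W(1;1),\k)$, $p>p_0(1,q)$, are given by formula \eqref{equation:betti} below. Starting from $q=0$, they are
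\[
1,\ 0,\ 1,\ 1,\ 2,\ 3,\ 4,\ 5,\ 7,\ 10,\ 13,\ 18,\ 29,\ \dots,
\]
and $b_q\sim\phi^q/q$, where $\phi=(1+\sqrt5)/2$.
\end{theorem}

The same method applies to all smooth affine varieties. Put $\w=\Der\Q[t_1,\dots,t_n]$, and let $\ff_n$ be the free graded Lie algebra generated by the spaces $H_j(\w)$, $j>0$, placed in degree $j-1$. These generators are known explicitly, and there are finitely many of them.

\begin{theorem}\label{theorem:varieties}
For every $n\geq 1$ and $q$ there exists $p_1(n,q)$ with the following property. Let $X$ be a smooth affine variety of dimension $n$ over a perfect field $\k$ of characteristic $p>p_1(n,q)$, and let $V$ be its Lie algebra of vector fields. Then
\[
H_q(V,\k)\cong H_q\big(H^*_\DR(X)\otimes\ff_n,\k\big).
\]
Here $H^i_\DR(X)$ has degree $-i$, and $\ff_n$ is reduced modulo $p$ in the degrees involved.
\end{theorem}

The bound $p_1$ does not depend on $X$. We do not give numerical values for $p_0$ or $p_1$. Some restriction on $p$ is necessary, since $H^q(W(1;1),\k)=0$ for $q>p$.

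The proof has three steps. First we show that a morphism $C(L)\to C(L')$ of Chevalley-Eilenberg complexes, given by differential operators, is a quasi-isomorphism as soon as it is one on jets. We use the diagonal filtration of Gelfand and Fuks \cite{Fuks}; its completeness on affine varieties in characteristic zero is a key result of \cite{HK}. Our argument involves, in each degree, only jets of a bounded order, and so it works for all large $p$. Next we apply this to a morphism
\[
C(L)\longrightarrow C(\Omega^*_X\otimes\L),
\]
where $\L$ is a highly connected Lie algebra defined over $\Q$. The target follows Haefliger's model \cite{Haefliger76}. For $L=V$ this gives Theorem \ref{theorem:varieties}. Finally, we resolve $W(n;1)$ by the Koszul complex
\[
L=\Der\k[x_1,\dots,x_n]\otimes\Lambda(\xi_1,\dots,\xi_n),\qquad d\xi_i=x_i^p.
\]
Jets of order less than $p$ do not distinguish $x_i^p$ from a constant. We may thus replace $x_i^p$ with a parameter $u_i$, and then $p$ disappears from the local problem.

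Section \ref{section:cochains} sets up Gelfand-Fuks cochains in large characteristic. Section \ref{section:jets} contains two lemmas on jets, which are used in Section \ref{section:comparison} to prove the comparison theorem. Affine varieties are treated in Section \ref{section:varieties}, and Jacobson-Witt algebras in Section \ref{section:JW}. In Section \ref{section:applications} we carry out the explicit computations, and show that cohomology with coefficients in tensor modules also becomes independent of $p$.

\section{Gelfand-Fuks cochains in large characteristic}\label{section:cochains}

Fix $n\geq1$, a sequence of fields $\k_\nu$ with characteristics $p_\nu\to\infty$, and smooth affine varieties $X_\nu$ of dimension $n$ over $\k_\nu$. To prove a statement for all fields of large characteristic and all varieties, it suffices to prove it for large $\nu$ in every such sequence. We drop the index $\nu$ and write $\k$, $p$, $X$. Let $A$, $V$ and $\Omega$ denote the functions, the vector fields and the de Rham complex of $X$.

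A \emph{module} over $\k$, or over a sequence of algebras such as $A$, will mean a sequence of modules. We call it projective if its terms are. A \emph{morphism} is a sequence of homomorphisms defined for large $\nu$, and two morphisms are identified if they agree for large $\nu$. We obtain abelian tensor categories which are \emph{$\Q$-linear}. In particular, coinvariants of a fixed symmetric group $\fS_r$ form an exact functor. Complexes are formed in these categories, so the meaning of ``large $\nu$'' may depend on the degree.

Let $S=\Q[u_1,\dots,u_m]$, $m\geq0$. For a finitely generated $S$-module $E$ and a $\k[u]$-module $M$, define $M\otimes_SE$ by means of a presentation matrix of $E$. The \emph{reduction} $E_\k=\k[u]\otimes_SE$ is exact in $E$. Indeed, by generic freeness a short exact sequence of such modules descends to some $\Z[1/N][u]$ with all terms free over $\Z[1/N]$.

We shall also use \emph{towers} $(M_N)_{N\geq1}$ of modules, regarded as pro-objects. They form an abelian category, which contains modules as constant towers. A tower is zero if for every $N$ some morphism $M_{N'}\to M_N$ is zero. Note that $N'$ is not allowed to depend on $\nu$. Tensoring with a tower of projective modules is exact. Hence tensor and symmetric powers preserve quasi-isomorphisms between bounded below complexes of such towers.

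For a differential graded (dg) Lie algebra $L=\bigoplus_{j\geq0}L_j$, let $C(L)=\Sym(L[1])$ be its Chevalley-Eilenberg coalgebra, and let $\overline C(L)$ be the sum of the positive symmetric powers. Here $[1]$ raises the homological degree by one. We write $C^A$ or $C^S$ when the tensor products are taken over $A$ or $S$. The filtration by the number of factors is finite in each degree, so $C$ preserves quasi-isomorphisms. The same holds for $C^A$ on towers of projective modules.

Put $A_r=A^{\otimes r}$. A surjection $\sigma:\{1,\dots,r\}\to\{1,\dots,s\}$ defines a multiplication map $A_r\to A_s$, which makes every $A_s$-module an $A_r$-module. A $\k$-linear morphism $D:M\to M'$ of $A_r$-modules is a \emph{differential operator} if it has order at most $c$ in Grothendieck's sense, for some $c$ independent of $\nu$. Then for every ideal $I\subset A_r$,
\begin{equation}\label{equation:continuity}
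D(I^NM)\subset I^{N-c}M'.
\end{equation}

\begin{definition}
A \emph{local Lie algebra} is a dg Lie algebra $L=\bigoplus_{j\geq0}L_j$ over $\k$ in which every $L_j$ is a projective $A$-module, and the components of the differential and the bracket are differential operators. A \emph{local morphism} is a morphism $C(L)\to C(L')$ of coaugmented dg coalgebras whose Taylor components $L_{j_1}\otimes\dots\otimes L_{j_r}\to L'_j$ are differential operators.
\end{definition}

The differential of $C(L)$, and every local morphism, are thus induced by sums of differential operators from $r$-th to $s$-th tensor powers, taken along surjections $\sigma$.

\begin{definition}
The \emph{Gelfand-Fuks algebra} $\E(L)$ is the subalgebra of the convolution algebra $\Hom(C(L),\Omega)$ formed by the cochains whose components are differential operators.
\end{definition}

This is the condition on cochains imposed in \cite{BD}, but here $L$ acts trivially on the coefficients. The algebra $\E(L)$ is a commutative dg algebra over $\Q$, and it contains differential forms as cochains with no arguments. We use the standard signs, for which a homomorphism $\jmath$ of dg Lie algebras, viewed as a cochain, satisfies $d\jmath+\frac12[\jmath,\jmath]=0$.

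\section{Jets and the de Rham complex}\label{section:jets}

A partition $\pi$ of the set $\{1,\dots,r\}$ determines a diagonal in $X^r$, on which the entries in each block coincide. Let $P_\pi\subset A_r$ be its ideal; it is zero for the discrete partition. An \emph{arrangement} is a set $Z$ of partitions which is closed under coarsening. We attach to it the tower of ideals
\[
I_Z=(I_{Z,N})_N,\qquad I_{Z,N}=\bigcap_{\pi\in Z}P_\pi^N,\qquad I_\varnothing=A_r.
\]
Denote by $\langle\pi\rangle$ the arrangement consisting of $\pi$ and its coarsenings. Then $I_{\langle\pi\rangle,N}=P_\pi^N$.

\begin{lemma}\label{lemma:AR}
We have equalities of towers $I_{Z\cup Z'}=I_Z\cap I_{Z'}$ and $I_{Z\cap Z'}=I_Z+I_{Z'}$.
\end{lemma}

\begin{proof}
The first equality is clear. For the second, given $N$, we need $N'$ such that
\begin{equation}\label{equation:AR}
I_{Z\cap Z',N'}\subset I_{Z,N}+I_{Z',N}
\end{equation}
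for large $\nu$. Consider first the affine space over $\Q$. The zero set of the right-hand side is the union of the diagonals indexed by $Z\cap Z'$. So this ideal contains a power of $\prod_{\pi\in Z\cap Z'}P_\pi$. By the Artin-Rees lemma, that power contains $I_{Z\cap Z',N'}$ for some $N'$. Since reduction is exact, \eqref{equation:AR} holds for $\affine^n_\k$ when $\nu$ is large.

For general $X$, we may check \eqref{equation:AR} in the completed local rings at the geometric points of $X^r$. Choose formal coordinates at each of the distinct entries of such a point. They identify the ring with the completed local ring at a point of $(\affine^n)^r$ having the same coincidences among its entries, and the ideals $P_\pi$ correspond. Thus the same $N'$ works.
\end{proof}

Write $P$ for the ideal of the small diagonal in any power of $X$. For a projective $A_r$-module $M$, define the towers
\[
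M^\wedge=(M/P^NM)_N,\qquad JM=(A\otimes M)^\wedge.
\]
In the second formula, $A\otimes M$ is a module over $A_{r+1}$. Through the first factor, the \emph{jets} $JM$ form a tower of projective $A$-modules, and $J(M\otimes M')=JM\otimes_AJM'$. By \eqref{equation:continuity}, differential operators act on both towers.

In particular, a local Lie algebra $L$ gives a dg Lie algebra $JL$ over $A$, and $JC(L)=C^A(JL)$. A local morphism $\Phi$ gives an $A$-linear chain map $J\Phi$. An $A$-valued Gelfand-Fuks cochain extends to an $A$-linear morphism $JC(L)\to A$.

\begin{lemma}\label{lemma:Poincare}
For a projective $A_r$-module $M$ with $r\geq1$, the sequence of towers
\[
0\to M^\wedge\to(\Omega^0\otimes M)^\wedge\to(\Omega^1\otimes M)^\wedge\to\dots\to(\Omega^n\otimes M)^\wedge\to0,
\]
with maps $v\mapsto1\otimes v$ and $d\otimes1$, is exact.
\end{lemma}

\begin{proof}
The maps are $A_r$-linear, so we may assume that $M=A_r$. Represent the first term by its quotient modulo $P^N$, and the term with $\Omega^i$ by its quotient modulo $P^{N-i}$. Filter by the powers of $P$, with the same shifts.

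Let $\mathcal N$ be the conormal module of the small diagonal in $X^r$. The one in $X^{r+1}$ is $\mathcal N\oplus\Omega^1$, where the second summand is generated by the differences between the values of a function at the new point and at the first point. The associated graded sequence is therefore a direct sum, over $a+b<N$, of the tensor products of $\Sym^b_A\mathcal N$ with the following complexes. For $a=0$ we have the identity map of $A$. For $a>0$ we have the polynomial de Rham complex $(\Sym_A^{a-i}\Omega^1\otimes_A\Omega^i)_i$. Contraction with the Euler field shows that the latter is exact when $a$ is invertible. So the sequence at level $N$ is exact once $p>N$.
\end{proof}

\section{A comparison theorem for local Lie algebras}\label{section:comparison}

\begin{theorem}\label{theorem:comparison}
Let $\Phi:C(L)\to C(L')$ be a local morphism. If $J\Phi$ is a quasi-isomorphism of complexes of towers, then $\Phi$ is a quasi-isomorphism.
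\end{theorem}

\begin{proof}
We write $\overline C$ for $\overline C(L)$ or $\overline C(L')$. We call a complex constructed from $\overline C$ \emph{good} if $\Phi$ induces a quasi-isomorphism on it. By assumption $J\overline C$ is good.

\smallskip
\emph{Step 1: the small diagonal.} For $l\geq1$, complete each summand of $\overline C^{\otimes l}$ along the small diagonal in all of its arguments. By Lemma \ref{lemma:Poincare}, the natural map
\[
(\overline C^{\otimes l})^\wedge\longrightarrow(\Omega\otimes\overline C^{\otimes l})^\wedge
\]
is a quasi-isomorphism. The target has a finite filtration by the degree of forms, with quotients $\Omega^i\otimes_A(J\overline C)^{\otimes_Al}$. These are good, and hence so is $(\overline C^{\otimes l})^\wedge$.

\smallskip
\emph{Step 2: arrangements.} Fix $k\geq1$. The part of $\overline C^{\otimes k}$ with $r$ arguments is
\begin{equation}\label{equation:arity}
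\Big(\bigoplus_{\sigma:\{1,\dots,r\}\twoheadrightarrow\{1,\dots,k\}}L[1]^{\otimes r}\Big)_{\fS_r}.
\end{equation}
Let $Y$ be an arrangement on $\{1,\dots,k\}$. Define a tower $Q_Y$ by taking the summand indexed by $\sigma$ modulo $I_{\sigma^*Y}$, where $\sigma^*$ is the pull-back of partitions. Multiplication along any surjection $\tau$ maps $P_{\tau^*\pi}$ into $P_\pi$. Also, finite intersections of ideals commute with multiplication by a projective module. It follows from \eqref{equation:continuity} that the differential and $\Phi$ act on $Q_Y$.

The complex $Q_{\langle\pi\rangle}$ is the tensor product, over the blocks of $\pi$, of complexes from Step 1. So it is good. Lemma \ref{lemma:AR} gives exact sequences
\[
0\to Q_{Y\cup Y'}\to Q_Y\oplus Q_{Y'}\to Q_{Y\cap Y'}\to0.
\]
A non-empty arrangement which is not of the form $\langle\pi\rangle$ is a union of two smaller ones, and $Q_\varnothing=0$. By induction, every $Q_Y$ is good. Take for $Y$ the set of all partitions, and for $Y'$ the set of non-discrete ones. We conclude that the kernel $G_k$ of the surjection $Q_Y\to Q_{Y'}$ is good.

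\smallskip
\emph{Step 3: the diagonal filtration.} Let $Z_k$ be the arrangement of partitions with at most $k$ blocks, and put
\[
F_k=\bigoplus_{r\geq1}\big(I_{Z_k}L[1]^{\otimes r}\big)_{\fS_r}\subset\overline C.
\]
As in Step 2, these towers are preserved by the differential and by $\Phi$. We have $\overline C=F_0\supset F_1\supset\cdots$, and $F_k$ vanishes in degrees at most $k$.

For each $r$, consider the natural map
\begin{equation}\label{equation:strata}
I_{Z_{k-1}}/I_{Z_k}\longrightarrow\bigoplus_\pi I_{Z_{k-1}\cap\langle\pi\rangle}/I_{\langle\pi\rangle},
\end{equation}
where $\pi$ runs over the partitions with exactly $k$ blocks. It is injective by the first equality of Lemma \ref{lemma:AR}. The ideal $I_{Z_k\setminus\{\pi\}}$ maps to zero in all summands other than that of $\pi$, and by the second equality it maps onto that summand. So \eqref{equation:strata} is an isomorphism.

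Tensor \eqref{equation:strata} with $L[1]^{\otimes r}$ over $A_r$ and take $\fS_r$-coinvariants. In terms of \eqref{equation:arity}, the iterated reduced coproduct $\overline C\to\overline C^{\otimes k}$ is the diagonal map. We find that it induces an isomorphism
\[
F_{k-1}/F_k\cong(G_k)^{\fS_k}.
\]
The coproduct commutes with the differential and with $\Phi$, so $F_{k-1}/F_k$ is good. Hence every $\overline C/F_k$ is good. In degrees at most $k$ this is the constant tower $\overline C$, and the theorem follows.
\end{proof}

We now describe the morphisms to which the theorem will be applied. Fix functions $f_1,\dots,f_m\in A$ with $df_i=0$, and let $u_i\in S$ act on $\Omega$ by $f_i$. Then $\E(L)$ is a dg algebra over $S$.

Let $B=S\oplus\overline B$ be a commutative dg algebra over $S$, where $\overline B$ lies in cohomological degrees greater than $2n$ and is free of finite rank in each degree. Let $B^\vee$ be the dual coalgebra over $S$. Quillen's construction $\L(B)$ is the free graded Lie algebra over $S$ on $\overline B^\vee[-1]$, with the differential induced by the differential and the coproduct of $B^\vee$. It lies in degrees at least $2n$, and the canonical map
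\begin{equation}\label{equation:Quillen}
B^\vee\longrightarrow C^S(\L(B))
\end{equation}
is a quasi-isomorphism, cf.\ \cite[\S22]{FHT}. To see this over $S$, filter by the total degree and by the number of the letters from $\overline B^\vee$. What remains is the Chevalley-Eilenberg complex of a free Lie algebra, whose reduced homology is $\overline B^\vee$. As both complexes are free and bounded below, \eqref{equation:Quillen} is a homotopy equivalence.

\begin{definition}
Let $\beta:B\to\E(L)$ be a homomorphism of dg algebras over $S$. Discarding forms of positive degree and transposing, we get a morphism of dg coalgebras $\beta^\vee:JC(L)\to A\otimes_SB^\vee$. We call $(B,\beta)$ a \emph{model} of $L$ if $\beta^\vee$ is a quasi-isomorphism.
\end{definition}

\begin{proposition}\label{proposition:model}
A model of $L$ defines a quasi-isomorphism $C(L)\to C(\Omega\otimes_S\L(B))$.
\end{proposition}

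\begin{proof}
Place $\Omega^i$ in degree $-i$. Then $L'=\Omega\otimes_S\L(B)$ is a local Lie algebra, lying in degrees at least $n$. Let $b$ run over a homogeneous basis of $\overline B$, and let $b^\vee$ be the corresponding generators of $\L(B)$. By the definition of the differential of $\L(B)$, the element $\sum b\otimes b^\vee$ satisfies the Maurer-Cartan equation. Hence $\sum\beta(b)\otimes b^\vee$ is a twisting cochain $C(L)\to L'$. In each degree the sum is finite, and it vanishes on $C_0(L)$ because $\deg b>n$. So it defines a local morphism $\Phi:C(L)\to C(L')$.

Let $\varepsilon:JL'\to A\otimes_S\L(B)$ be restriction to the diagonal, followed by discarding forms of positive degree. It is a morphism of dg Lie algebras over $A$. Lemma \ref{lemma:Poincare} with $M=A$ says that $A\to J\Omega$ is a quasi-isomorphism, and hence so is its left inverse $J\Omega\to A$. Filtering by the degree in $\L(B)$, we see that $\varepsilon$ is a quasi-isomorphism, and then so is $C^A(\varepsilon)$.

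The morphism $C^A(\varepsilon)\circ J\Phi$ equals the composition of $\beta^\vee$ with \eqref{equation:Quillen} tensored with $A$, since the two have the same twisting cochain. Thus $J\Phi$ is a quasi-isomorphism, and Theorem \ref{theorem:comparison} applies.
\end{proof}

\section{Vector fields on affine varieties}\label{section:varieties}

In this section $S=\Q$ and the fields $\k_\nu$ are perfect. The eigenvalues of the Euler field $\sum t_i\partial_{t_i}$ will be called \emph{weights}. We have $\w=\bigoplus_{w\geq-1}\w_w$, and we identify $\w_0$ with $\mathfrak{gl}_n$ through its action on $\w_{-1}$. By Cartan's formula, the part of $C(\w)$ of weight $w\neq0$ is contractible. We denote by $C^*(\w)$ the graded dual of $C(\w)$.

Consider the dg algebra
\[
\mathcal W=\Lambda(h_1,\dots,h_n)\otimes\big(\Q[c_1,\dots,c_n]/(\text{degree}>2n)\big),\qquad\deg c_i=2i,\quad dh_i=c_i.
\]
The projection $\w\to\w_0$ is a connection form with entries in $C^*(\w)$. Send $c_i$ to the trace of the $i$-th power of its curvature, and $h_i$ to the corresponding Chern-Simons form.

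\begin{theorem}[Gelfand-Fuks, Vey; see \cite{GF,Godbillon,Fuks}]\label{theorem:GF}
This defines a quasi-isomorphism $\mathcal W\to C^*(\w)$. The cohomology has a basis consisting of $1$ and the cocycles $h_{i_1}\cdots h_{i_a}c_{j_1}\cdots c_{j_b}$ with $a,b\geq1$ and
\[
i_1<\dots<i_a,\qquad i_1\leq j_1\leq\dots\leq j_b,\qquad n-i_1<j_1+\dots+j_b\leq n.
\]
\end{theorem}

These monomials have degree greater than $2n$. Since $2(j_1+\dots+j_b)>n$, the product of any two of them is zero. Together with $1$ they span a dg subalgebra $B_n\subset\mathcal W$, and $\L(B_n)=\ff_n$ with zero differential.

\begin{proposition}\label{proposition:V}
There is a homomorphism $\beta$ which makes $B_n$ a model of $V$.
\end{proposition}

\begin{proof}
We define $\beta$ on all of $\mathcal W$. The formulas involve boundedly many arguments, derivatives and denominators, so we can work with one large $\nu$ at a time.

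Since $X$ is affine, the module $V$ has a connection $\nabla$. By the Chern-Simons formula, the form $\tr\nabla^{2i}$ is exact on every open set where $V$ is free. The de Rham differential is linear over $A^p$, so de Rham cohomology commutes with localization. Hence $\tr\nabla^{2i}=d\gamma_i$ for some global form $\gamma_i$.

The formula $\theta(\eta)=\ad\eta-\nabla_\eta$ defines a Gelfand-Fuks $1$-cochain with values in $\End_AV$. We regard $\nabla+s\theta$ as a connection over the dg algebra $\E(V)$, and set
\[
\beta(c_i)=\tr(\nabla+\theta)^{2i},\qquad
\beta(h_i)=\gamma_i+i\int_0^1\tr\big(\theta\,(\nabla+s\theta)^{2i-2}\big)\,ds.
\]
Then $d\beta(h_i)=\beta(c_i)$. We must check that monomials in the $\beta(c_i)$ of degree greater than $2n$ vanish. This may be done on an open set with \'etale coordinates $x_1,\dots,x_n$.

There, Taylor expansion $\jmath(\eta)=\eta(x+t)$ is a Lie algebra homomorphism from $V$ to $\bigoplus_iA[[t]]\partial_{t_i}$, and $\partial_{x_i}\jmath(\eta)=[\partial_{t_i},\jmath(\eta)]$. These two facts say that
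\begin{equation}\label{equation:MC}
\omega=\jmath-\sum_idx_i\otimes\partial_{t_i}\qquad\text{satisfies}\qquad d\omega+\tfrac12[\omega,\omega]=0.
\end{equation}
Let $\omega_w$ be the component of $\omega$ with values in $\w_w$. Let $\mathcal I$ be the ideal generated by the entries $\omega_{-1}^1,\dots,\omega_{-1}^n$ of $\omega_{-1}$. They are odd, so $\mathcal I^{n+1}=0$. By \eqref{equation:MC},
\[
d\omega_{-1}=-[\omega_0,\omega_{-1}],\qquad d\omega_0+\tfrac12[\omega_0,\omega_0]=-[\omega_{-1},\omega_1].
\]
Thus $\mathcal I$ is a differential ideal and $\omega_0$ is flat modulo $\mathcal I$. If $\nabla=d+\sum\Gamma_idx_i$ in the frame $\partial_{x_1},\dots,\partial_{x_n}$, then the connection form of $\nabla+\theta$ is
\begin{equation}\label{equation:connection}
\omega_0-\sum_i\Gamma_i\,\omega_{-1}^i.
\end{equation}
Its curvature has entries in $\mathcal I$. Hence $\beta(c_i)\in\mathcal I^i$, and $\beta$ is well defined.

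The tower $JC(V)$ is represented by the complexes $K_N$ in which the term with $r$ arguments is taken modulo $P^{N+r+1}$. In a chart, $K_N$ is the tensor product of the functions with the part of $C(\w)$ of weights between $-n$ and $N$. By \eqref{equation:connection}, modulo forms of positive degree $\beta$ is the map of Theorem \ref{theorem:GF} plus cochains supported in negative weights. So $\beta^\vee$ is defined on $K_N$. On the summand of weight zero it is the transpose of the quasi-isomorphism $B_n\to C^*(\w)$, and the other summands are contractible. Therefore $K_N\to A\otimes B_n^\vee$ is a quasi-isomorphism in every chart once $p$ exceeds a bound depending only on $n$ and $N$. Being $A$-linear, it is then a quasi-isomorphism globally.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:varieties}]
By Propositions \ref{proposition:model} and \ref{proposition:V}, $C(V)$ is quasi-isomorphic to $C(\Omega\otimes\ff_n)$. A smooth affine variety over a perfect field lifts to the Witt vectors of length two, together with its Frobenius map. Such a lift realizes the inverse Cartier isomorphism by a homomorphism of graded algebras into the closed forms \cite[\S2]{DI}. So there is a quasi-isomorphism of dg algebras $H^*_\DR(X)\to\Omega$. It remains to tensor with $\ff_n$ and apply $C$.
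\end{proof}

\section{Jacobson-Witt algebras}\label{section:JW}

Now let $X=\affine^n$, $S=\Q[u_1,\dots,u_n]$ and $f_i=x_i^p$. To include coefficients, fix a finite-dimensional algebraic representation $U$ of $GL_n$ over $\Q$. For Theorem \ref{theorem:JW} we take $U=0$. The \emph{tensor modules} $\Q[t]\otimes U$, $A\otimes U$ and $O\otimes U$ over $\w$, $V$ and $W(n;1)$ are defined by
\[
(f\partial_i)(g\otimes v)=f\,\partial_i(g)\otimes v+\sum_j\partial_j(f)\,g\otimes E_{ji}v.
\]
Put $\fa=\w\ltimes(\Q[t]\otimes U)[2n]$, where the second summand is an abelian ideal. Let $\Lambda=\Lambda(\xi_1,\dots,\xi_n)$ with $\deg\xi_i=1$, and consider the dg Lie algebras
\begin{align*}
L&=\big(V\ltimes(A\otimes U)[2n]\big)\otimes\Lambda,& d\xi_i&=x_i^p,\\
\g&=\fa\otimes\Lambda\otimes S,& d\xi_i&=u_i.
\end{align*}
The first one is a local Lie algebra. Since $x_1^p,\dots,x_n^p$ is a regular sequence, the projection
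\begin{equation}\label{equation:Koszul}
L\longrightarrow W(n;1)\ltimes(O\otimes U)[2n]
\end{equation}
is a quasi-isomorphism.

The Euler field is a cycle in $\g$, so the parts of $C^S(\g)$ of non-zero weight are contractible. Let $K$ be the part of weight zero. The weights of $\fa$ are bounded below and have finite multiplicities, so $K$ is free of finite rank over $S$ in each degree. There are two further gradings, both preserved by the differential. One is the number of factors from $U$. The other is the \emph{level}, for which $\xi_i$ and $u_i$ have level $1$ and $\fa$ has level $0$. All choices below are made compatibly with both.

\begin{lemma}\label{lemma:vanishing}
If $m\geq1$ and $a+m\leq2n$, then $H_a(\w,\w^{\otimes m})=0$.
\end{lemma}

\begin{proof}
We pass to graded duals, denoted by a prime. Let $\ft=\w_{-1}$. The $\ft$-module $\w'=\Sym(\ft)\otimes\ft^*$ is free, and hence so is its tensor product with any $\ft$-module. The cohomology of $\ft$ with coefficients in a free module lies in degree $n$. So in the Hochschild-Serre spectral sequence of the subalgebra $\ft$, the first term in total degree $a=n+s$ is
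\[
\det\ft^*\otimes\Lambda^s(\w/\ft)'\otimes(\w')^{\otimes(m-1)}\otimes\ft^*.
\]
As a $GL_n$-module, this is a subquotient of
\[
\Hom\big(\det\ft\otimes\ft^{\otimes(s+m)},\ \Sym(\ft)^{\otimes(s+m-1)}\big).
\]
The Young diagrams occurring in the first argument have $n$ rows. By Pieri's rule, those in the second have at most $s+m-1$ rows. Thus there are no invariants unless $a+m\geq2n+1$. Since $\w_0$ acts semisimply on the complex and trivially on its cohomology, the lemma follows.
\end{proof}

\begin{corollary}\label{corollary:connected}
We have $H_j(\fa\otimes\Lambda)=0$ for $1\leq j\leq2n$. The map $H_{2n+1}(\w)\to H_{2n+1}(\w\otimes\Lambda)$ is an isomorphism.
\end{corollary}

\begin{proof}
Chains involving $U$ have degree greater than $2n$, so we may assume that $U=0$. The chains of level $0$ form $C(\w)$, to which Theorem \ref{theorem:GF} applies. Filter the chains of positive level by the number $m\geq1$ of factors having positive level. The quotients are direct summands of sums of complexes $C(\w,\w^{\otimes m})$, shifted by at least $2m$. By Lemma \ref{lemma:vanishing}, their homology lies in degrees at least $2n+1+m$.
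\end{proof}

A bounded below complex of finitely generated graded free $S$-modules is the direct sum of a contractible complex and a \emph{minimal} one, whose differential vanishes modulo $(u)$. The homology of $K/(u)$ is $H_*(\fa\otimes\Lambda)$, so the minimal summand of $K$ is zero in degrees $1,\dots,2n$. Hence, in the dual algebra $K^\vee$, the coboundaries of degree $2n+1$ have a graded free complement $B^{2n+1}$. Put
\[
B=S\oplus B^{2n+1}\oplus\bigoplus_{j>2n+1}(K^\vee)^j,\qquad\L=\L(B).
\]
Then $B$ is a dg subalgebra of $K^\vee$, and the inclusion is a homotopy equivalence of complexes. Neither $B$ nor $\L$ involves $p$.

\begin{proposition}\label{proposition:Koszulmodel}
There is a homomorphism $\beta$ which makes $B$ a model of $L$.
\end{proposition}

\begin{proof}
Taylor expansion $\jmath$ maps $L$ to the $t$-adic completion of $A\otimes_S\g$ and preserves brackets. Since
\[
(x_i+t_i)^p=x_i^p+t_i^p,
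\]
it commutes with the differentials up to terms of order at least $p$ in $t$. Define $\omega$ as in \eqref{equation:MC}. Each coefficient of the Maurer-Cartan equation then holds for large $\nu$, that is, it holds in $\E(L)$. So $\omega$ defines a homomorphism of dg algebras over $S$ from the graded dual of $C^S(\g)$ to $\E(L)$. Let $\beta$ be its restriction to $B$.

For the same reason, $\jmath$ identifies $JC(L)$ with the tower of complexes $A\otimes_SC^S(\g)_{\leq N}$, where the subscript refers to weight. Under this identification, $\beta^\vee$ is the projection to weight zero followed by $K\to B^\vee$. Both maps are homotopy equivalences.
\end{proof}

\begin{lemma}\label{lemma:torsion}
The modules $H_j(\overline B^\vee)$ and $H_j(\L)$ are annihilated by powers of the ideal $(u)$. In particular, they are finite-dimensional over $\Q$.
\end{lemma}

\begin{proof}
After inverting $u_i$, multiplication by $\xi_i/u_i$ contracts $\g$. Then $\overline C^S(\g)$ becomes acyclic, and $\overline B^\vee$ becomes contractible. Filtering $\L$ by the length of brackets, we see that it becomes acyclic too. This holds for each $i$, and the modules in question are finitely generated.
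\end{proof}

We now forget the $S$-module structure and regard $\L$ as a dg Lie algebra over $\Q$. Let $\y\to\L$ be its minimal Lie model \cite[\S22]{FHT}. By Lemma \ref{lemma:torsion}, $\y$ is finite-dimensional in each degree. It lies in degrees at least $2n$. Let $T=\Lambda(\eta_1,\dots,\eta_n)$ be the exterior algebra over $\Q$ with $\deg\eta_i=-1$.

\begin{theorem}\label{theorem:main}
The dg coalgebras $C\big(W(n;1)\ltimes(O\otimes U)[2n]\big)$ and $\k\otimes C(T\otimes\y)$ are connected by a chain of quasi-isomorphisms.
\end{theorem}

\begin{proof}
By \eqref{equation:Koszul} and Propositions \ref{proposition:model} and \ref{proposition:Koszulmodel}, we may replace the first coalgebra with $C(\Omega\otimes_S\L)$. Consider the morphisms of dg Lie algebras
\[
\k\otimes T\otimes\y\longrightarrow T\otimes\L_\k\longrightarrow\Omega\otimes_S\L.
\]
The second is induced by
\[
T\otimes\k[u]\to\Omega,\qquad\eta_i\mapsto x_i^{p-1}dx_i,\quad u_i\mapsto x_i^p.
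\]
This map is a quasi-isomorphism: it is the tensor product of $n$ copies of the case $n=1$, which is clear. Filtering by the degree in $\L$, we find that the second morphism is a quasi-isomorphism.

Since reduction is exact, $H_j(\L_\k)=H_j(\L)_\k$. By Lemma \ref{lemma:torsion}, $H_j(\L)$ has a finite filtration with quotients $S/(u)$. Hence $\k\otimes H_j(\L)\to H_j(\L)_\k$ is an isomorphism, and the first morphism is a quasi-isomorphism as well. Now apply $C$.
\end{proof}

\begin{definition}
For $U=0$, let $Y_n$ be the simply connected rational space with Quillen model $\y$.
\end{definition}

The space $Y_n$ is $2n$-connected and of finite type. The algebra $T$ is a Sullivan model of the torus, so $T\otimes\y$ is a Lie model of the simply connected space $\Map((S^1)^n,Y_n)$, and $C(T\otimes\y)$ computes its rational homology \cite{Haefliger82,Berglund}. Thus Theorem \ref{theorem:main} proves the formula in Theorem \ref{theorem:JW}. It also matches the cup products in any fixed range of degrees.

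\section{Applications}\label{section:applications}

We now make the answer explicit in several cases. In the first two subsections $U=0$.

\subsection{The first non-zero cohomology group}

The Lie algebra $T\otimes\y$ lies in degrees at least $n$. So its Chevalley-Eilenberg homology vanishes in degrees $1,\dots,n$, and in degree $n+1$ it is
\[
H_{2n}(\y)=H_{2n}(\L)=H_{2n+1}(K),
\]
where these three symbols denote the homology of the underlying complexes. The monomials of degree $2n+1$ in Theorem \ref{theorem:GF} correspond to the partitions of $n+1$ into at least two parts. The next lemma therefore completes the proof of Theorem \ref{theorem:JW}.

\begin{lemma}
We have $H_{2n+1}(K)\cong H_{2n+1}(\w)$.
\end{lemma}

\begin{proof}
In positive degrees, the minimal summand of $K$ starts in degree $2n+1$. Hence $H_{2n+1}(K)/(u)=H_{2n+1}(\w)$ by Corollary \ref{corollary:connected}. By the graded Nakayama lemma, $H_{2n+1}(K)$ is generated by cycles $z\in C_{2n+1}(\w)$. It remains to show that $u_iz$ is a boundary.

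The dg Lie algebra $\w\otimes\Lambda(\xi)$ with $d\xi=1$ is acyclic. Filter its chains by the number $m$ of factors containing $\xi$. The first term of the spectral sequence is the sum of the spaces $H_a(\w,\Sym^m\w)$, placed in degree $a+2m$. The class of $z$ must be hit by a differential. By Lemma \ref{lemma:vanishing}, only $m\leq1$ occurs in degree $2n+2$. So there is a Chevalley-Eilenberg cycle, linear in $\xi$, whose derivative in $\xi$ is homologous to $z$. Substituting $\xi_i$ for $\xi$, we get a chain of $\g$ whose boundary is homologous to $u_iz$.
\end{proof}

For $n=1$ we recover Block's central extension \cite{Block}. For $n>1$ its analogues lie in degree $n+1$.

\subsection{The Witt algebra}

Let $n=1$ and $S=\Q[u]$. We use the following result of Dotsenko, which Khoroshkin extended to all $n$.

\begin{theorem}[\cite{Dotsenko,Khoroshkin}]\label{theorem:Dotsenko}
For $n=1$ and $m\geq1$, the space $H_a(\w,\Sym^m\w)$ is one-dimensional for $a=2,3$, and is zero otherwise.
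\end{theorem}

Let $\mathfrak F$ be the free graded Lie algebra over $\Q$ with one generator $e_j$ in each degree $j\geq2$. Put $\ell_j=\dim\mathfrak F_j$. By the Poincar\'e-Birkhoff-Witt theorem,
\begin{equation}\label{equation:PBW}
\prod_{j\text{ odd}}(1+t^j)^{\ell_j}\prod_{j\text{ even}}(1-t^j)^{-\ell_j}=\frac{1-t}{1-t-t^2}.
\end{equation}

\begin{proposition}\label{proposition:free}
The Lie algebra $\y$ is free with zero differential. The numbers $z_j=\dim\y_j$ are determined by $z_1=0$ and $z_j+z_{j-1}=\ell_j$.
\end{proposition}

\begin{proof}
We have $C(\w\otimes\Lambda)=\bigoplus_mC(\w,\Sym^m\w)[2m]$. By Theorems \ref{theorem:GF} and \ref{theorem:Dotsenko}, the minimal summand of $\overline B^\vee[-1]$ has one basis element $e_j$ in each degree $j\geq2$. Both $e_{2m+1}$ and $e_{2m+2}$ have level $m$. The differential preserves the level and vanishes modulo $u$, and the homology is torsion by Lemma \ref{lemma:torsion}. After rescaling the basis, this forces
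\begin{equation}\label{equation:Bockstein}
de_{2m+1}=u\,e_{2m},\qquad de_{2m}=0\qquad(m\geq1).
\end{equation}

Filter $\L/u\L$ by the length of brackets. The first term of the spectral sequence is $\mathfrak F$. Define the \emph{excess} of a homogeneous element as its degree minus twice its level. The generators have excess $1$ or $2$, so brackets have excess at least $2$. The higher differentials are derivations which increase the length and lower the excess by $1$. Hence they vanish on the generators, and so they are zero. It follows that $H(\L/u\L)\cong\mathfrak F$.

Let $\partial$ be the Bockstein differential on $H(\L/u\L)$, defined by $\partial[v]=[u^{-1}dv]$. It is a derivation and preserves the filtration by length. By \eqref{equation:Bockstein}, on the associated graded algebra it sends $e_{2m+1}$ to $e_{2m}$ and $e_{2m}$ to zero. A free Lie algebra over $\Q$ on an acyclic complex is acyclic, so $\partial$ is acyclic.

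The complex $\L$ is a direct sum of shifts of the complexes $S$ and $S\xrightarrow{u^r}S$. Since $\partial$ is acyclic, only the latter occur, and only with $r\leq1$. Thus $H(\L)$ maps isomorphically onto $\ker\partial\subset\mathfrak F$. Subalgebras of positively graded free Lie algebras over $\Q$ are free \cite[\S21]{FHT}. Choosing cycles which represent free generators, we obtain a quasi-isomorphism $\ker\partial\to\L$. So $\y\cong\ker\partial$. The recursion follows from the exact sequences $0\to\y_j\to\mathfrak F_j\to\y_{j-1}\to0$.
\end{proof}

Put $\lambda_j=z_j-z_{j/2}$ if $j\equiv2\pmod4$, and $\lambda_j=z_j$ otherwise. The formula announced in Theorem \ref{theorem:Witt} is
\begin{equation}\label{equation:betti}
\sum_{q\geq0}b_qt^q=1+(1+t)\left(\sum_{j\text{ even}}\frac{\lambda_jt^j}{1-t^j}+\sum_{j\text{ odd}}\frac{\lambda_jt^j}{1-t^{2j}}\right),
\end{equation}
where $j\geq2$ in both sums.

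\begin{proof}[Proof of Theorem \ref{theorem:Witt}]
By Proposition \ref{proposition:free}, $Y_1$ is a rational bouquet of spheres. Let $G$ be a graded space of free generators of $\y$. The homology of the free loop space of $Y_1$ is the Hochschild homology of the tensor algebra on $G$. Its Poincar\'e series is $1+(1+t)c(t)$, where $c(t)$ is the series of $\bigoplus_{r\geq1}(G^{\otimes r})_{\Z/r}$ \cite[\S\S3.1, 7.3]{Loday}.

Choose a homogeneous basis of $G$. A basis of $\y$ is indexed by the Lyndon words and the squares of the Lyndon words of odd degree. So $\lambda_j$ is the number of Lyndon words of degree $j$. Every cyclic word is uniquely a power $v^a$ of a Lyndon word $v$. Rotation by one period multiplies it by $(-1)^{(a-1)\deg v}$. Thus it survives in the coinvariants unless $\deg v$ is odd and $a$ is even. This proves \eqref{equation:betti}. The first values are
\[
\begin{array}{c|ccccccccccc}
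j&2&3&4&5&6&7&8&9&10&11&12\\\hline
\ell_j&1&1&1&2&3&4&5&8&13&18&25\\
z_j&1&0&1&1&2&2&3&5&8&10&15\\
\lambda_j&1&0&1&1&2&2&3&5&7&10&15\\
b_j&1&1&2&3&4&5&7&10&13&18&29
\end{array}
\]
Taking logarithms in \eqref{equation:PBW} gives $\ell_q\sim\phi^q/q$. Finally, by \eqref{equation:betti},
\[
b_q=z_q+z_{q-1}+O(q\phi^{q/2})=\ell_q+O(q\phi^{q/2}).\qedhere
\]
\end{proof}

\subsection{Tensor modules}

\begin{corollary}
Fix $n$, $q$ and a finite-dimensional algebraic representation $U$ of $GL_n$ over $\Q$. Then the dimensions of $H_q(W(n;1),O\otimes U)$ and $H^q(W(n;1),O\otimes U)$ are independent of $p$ for large $p$.
\end{corollary}

\begin{proof}
The maps in Theorem \ref{theorem:main} preserve the grading by the number of factors from $U$. The part with one such factor is $C(W(n;1),O\otimes U)[2n+1]$. So its homology is the reduction of the corresponding part of the homology of $C(T\otimes\y)$, which does not involve $p$.

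The coefficient of $(x_1\cdots x_n)^{p-1}$ is an invariant functional on $O\otimes\det$. It identifies $O\otimes U$ with the dual of $O\otimes U^*\otimes\det$. This reduces the statement for cohomology to the one for homology.
\end{proof}

\subsection{Krichever-Novikov algebras}

For $n=1$, the Lie algebra $\ff_1$ is one-dimensional and lies in degree $2$. So $H^*_\DR(X)\otimes\ff_1$ is abelian, and Theorem \ref{theorem:varieties} takes the following form.

\begin{corollary}
Let $X$ be a smooth affine curve over a perfect field of characteristic $p>p_1(1,q)$. Then
\[
H_q(V,\k)\cong\bigoplus_{2a+3b=q}\Sym^a_\k(\Omega^1/dA)\otimes\Lambda^b_\k(A^p).
\]
\end{corollary}

In particular, these spaces are infinite-dimensional for $q\geq2$, whereas in characteristic zero they are finite-dimensional \cite{HK}.

\end{document}
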